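\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{trm}{Theorem}[section]
\newtheorem{lm}[trm]{Lemma}
\newtheorem{prop}[trm]{Proposition}
\newtheorem{cor}[trm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[trm]{Definition}

\def\OO{\mathcal{O}}
\def\II{\mathcal{I}}
\def\NN{\mathcal{N}}
\def\mm{\mathfrak{m}}

\begin{document}
\title{The Kodaira dimension of Severi varieties on surfaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a regular surface with generically finite canonical map, let $H$ be very ample and let $N_d=\dim|dH|$. The Severi variety of $\delta$-nodal curves in $|dH|$ is uniruled when $\delta<N_d/3$. We show that this bound is asymptotically sharp: for $N_d/3+O(d)\leq\delta\leq N_d-O(d)$ and $N_d+\delta$ divisible by $4$, the Severi variety has a component of the expected dimension which is of general type. If $p_g(X)\geq 10$, it has a non-uniruled component for every $\delta$ in this range. The first result applies to all smooth surfaces of degree at least $5$ in $\mathbb{P}^3$, and the second to those of degree at least $6$.
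\end{abstract}

\section{Introduction}

Severi proved that $\mathcal{M}_g$ is unirational for $g\leq 10$ by parametrizing plane curves through their nodes, see \cite{Verra} for the history. The families he used can be defined on any smooth complex projective surface $X$ with a very ample divisor $H$. The \emph{Severi variety} is
\[ V_{d,\delta}=\{C\in|dH| \ \mid \ C \text{ is irreducible, with $\delta$ nodes and no other singularities}\}. \]
Its expected dimension is $N_d-\delta$, where $N_d=\dim|dH|$. A component is \emph{regular} if the nodes of its general member impose independent conditions on $|dH|$. Such a component has the expected dimension.

Much is known about the components of these varieties. For the plane, Harris proved irreducibility in \cite{Harris}, and Diaz and Harris studied divisor classes, including the canonical class, in \cite{DH}. For surfaces of general type, Chiantini and Sernesi gave criteria for regularity in \cite{CS}. Chiantini and Ciliberto constructed regular components on general surfaces in $\mathbb{P}^3$ in \cite{CC}.

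Far less is known about their birational type. A singularity at a given point imposes three linear conditions. Hence, for $3\delta<N_d$, every curve in $V_{d,\delta}$ moves in a pencil with fixed nodes, and all components are uniruled. This is Severi's method, analysed for the plane in \cite{AC}. If $3\delta=N_d$ and general nodes determine the curve, one gets a component birational to $\mathrm{Sym}^\delta X$, whose Kodaira dimension is computed in \cite{AA}. For $3\delta>N_d$ and $d$ large, the nodes are in special position, and the question is whether the Severi variety is still covered by rational curves.

For plane curves with many moduli, one can obtain information from the map to $\mathcal{M}_g$, using \cite{HM} or Farkas' theorem that subvarieties of codimension at most $(g-1)/1250$ are not uniruled, see \cite[Theorem 1.3]{Farkas}. On a surface of general type this approach is not available, since for large $d$ a regular family of curves of geometric genus $g$ has dimension less than $g$. We know of no earlier result on the Kodaira dimension of these families when $3\delta>N_d$. We prove:

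\begin{trm}\label{main}
Assume $q(X)=0$ and $p_g(X)>0$. There is a constant $c=c(X,H)$ with the following property. Let $d\geq c$ and
\begin{equation}\label{range}
\frac{N_d}{3}+cd\ \leq\ \delta\ \leq\ N_d-cd,
\end{equation}
and assume $N_d+\delta\equiv 0 \pmod 4$. Then $V_{d,\delta}$ has a regular component whose smooth projective models carry a non-zero canonical form. If the canonical map of $X$ is generically finite, this component can be chosen of general type.
\end{trm}

When $X$ has enough canonical forms, no congruence is needed to rule out uniruledness.

\begin{trm}\label{nonuniruled}
Assume $q(X)=0$ and $p_g(X)\geq 10$. There is a constant $c=c(X,H)$ such that, for all $d\geq c$ and all $\delta$ satisfying \eqref{range}, the variety $V_{d,\delta}$ has a regular component which is not uniruled.
\end{trm}

Since $N_d$ grows quadratically, the bound $\delta<N_d/3$ in Severi's method is asymptotically optimal on these surfaces. No genericity is assumed for $X$. Theorem \ref{main} gives components of general type on every smooth surface of degree at least $5$ in $\mathbb{P}^3$, and Theorem \ref{nonuniruled} applies in degree at least $6$. Passing to a cover of $X$ does not restore the pencils:

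\begin{cor}\label{pencils}
Let $\widetilde{C}$ be the normalization of a very general member of one of the components above. Let $Y$ be a smooth projective surface containing $\widetilde{C}$, and assume that $\widetilde{C}\to X$ extends to a surjective morphism $Y\to X$. Then $h^0(Y,\OO_Y(\widetilde{C}))=1$.
\end{cor}

We do not prove general type for the other three residues modulo $4$, and we make no claim about the remaining components of $V_{d,\delta}$. Our method gives nothing when $p_g(X)=0$, in particular for the plane.

To prove the theorems, we sum a canonical form $\Omega$ of $X$ over the nodes, following Mumford \cite{Mumford}. This gives a holomorphic $2$-form $\sigma_\Omega$ on the Severi variety. Holomorphic $2$-forms were used in a similar way by de Jong and Starr \cite{dJS} for rational curves on cubic fourfolds. The difficulty is to show that $\sigma_\Omega$ is non-degenerate, because we have no description of the nodes of a general member. We test this at a non-reduced curve $F'+2G$. There, some of the limit nodes slide freely along $G$, and each of them splits off a linear factor from the Pfaffian of $\sigma_\Omega$, viewed as a polynomial in $\Omega$. These factors also record the positions of the sliding nodes, which gives general type. The cohomological computations use the Horace method of \cite{Hirschowitz}.

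Section \ref{basic} collects the facts we need about curves with assigned singularities. In Section \ref{two} we treat curves with two components, which start an induction on the degree. The inductive step is carried out in Section \ref{double}. We prove Theorems \ref{main} and \ref{nonuniruled} in Section \ref{kodaira}, and Corollary \ref{pencils} in Section \ref{last}.

\section{Some basic properties of nodal curves}\label{basic}

Throughout, $q(X)=0$, $p_g=p_g(X)>0$ and $K=K_X$. In particular $K\cdot H\geq 0$. We use the same letter for a curve and for its equation. All degrees are taken large enough for the higher cohomology of $dH+K$, $dH$, $(d-1)H$ and $(d-2)H$ to vanish. Thus
\begin{equation}\label{RR}
N_d=p_g+\tfrac12(d^2H^2-d\,K\cdot H).
\end{equation}

\subsection{The incidence scheme}

Let $\II_{d,\delta}\subseteq|dH|\times X^{[\delta]}$ be the scheme of pairs $(F,Z)$, where $Z$ is a local complete intersection of length $\delta$ and $F\in H^0(I_Z^2(dH))$. Since $I_Z/I_Z^2$ is free of rank $2$ over $\OO_Z$, this scheme is locally defined by $3\delta$ equations. Its dimension is therefore at least $N_d-\delta$ everywhere. We call a point \emph{unobstructed} if its tangent space has dimension $N_d-\delta$. Such a point is smooth.

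Write locally $I_Z=(f_1,f_2)$ and $F=\sum a_{ij}f_if_j$. A tangent vector $v\in\mathrm{Hom}(I_Z,\OO_Z)$ to the Hilbert scheme deforms $f_i$ to $f_i+\epsilon v(f_i)$. The \emph{Hessian} of $F$ along $Z$ is the $\OO_Z$-linear map
\[ h_F\colon \mathrm{Hom}(I_Z,\OO_Z)\to I_Z/I_Z^2(dH),\qquad v\mapsto\sum a_{ij}\bigl(v(f_i)f_j+f_iv(f_j)\bigr). \]
The tangent space to $\II_{d,\delta}$ at $(F,Z)$ is
\begin{equation}\label{tangent}
T=\{(\Phi,v)\ \mid\ \Phi\in H^0(I_Z(dH))/\langle F\rangle,\ \ \Phi\equiv h_F(v) \bmod I_Z^2\}.
\end{equation}
The Hessian is bijective wherever $F$ is a unit times $f_1f_2$. At a reduced point of $Z$, it is bijective exactly when $F$ has a node. If $h_F$ is bijective, then $T=H^0(I_Z(dH))/\langle F\rangle$.

We will use the following open condition on $Z$:
\begin{equation}\label{V}
H^1(I_Z(dH+M))=0\quad\text{for } M\in\{0,-H,K\}.
\end{equation}

\begin{lm}\label{nodal}
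Let $\mathcal{J}$ be a component of $\II_{d,\delta}$ at whose general point $(F,Z)$ the Hessian is bijective and \eqref{V} holds. Then $F\in V_{d,\delta}$, the scheme $Z$ is its set of nodes, and $\mathcal{J}$ is birational to a regular component of $V_{d,\delta}$.
\end{lm}

\begin{proof}
The point $(F,Z)$ is unobstructed, and $I_Z(dH)$ is globally generated by Castelnuovo--Mumford regularity.

If $x_t$ is a singular point of $F_t$ moving with $t\in\mathcal{J}$, then differentiating $F_t(x_t)=0$ shows that every $\Phi\in T$ vanishes at this point. By generic smoothness and global generation, the singular locus of $F$ is therefore the support of $Z$.

Suppose that $Z_t$ is non-reduced at a point $x_t$ for general $t$. On a small analytic open subset of $\mathcal{J}$ we can choose generators $f_{1,t},f_{2,t}$ of its ideal, depending holomorphically on $t$, with $f_{2,t}\in\mm_{x_t}^2$. Differentiating gives $v(f_2)\in\mm_x$ for every $(\Phi,v)\in T$. But the sections $\Phi$ generate $I_Z/I_Z^2$, so the vectors $v=h_F^{-1}(\Phi)$ generate the module $\mathrm{Hom}(I_Z,\OO_Z)$. This is a contradiction. Hence $Z$ is reduced, and it consists of nodes.

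Finally, let $\widetilde{F}$ be the normalization. The sequence
\[ 0\to\OO_X(K)\to I_Z(dH+K)\to\omega_{\widetilde{F}}\to 0 \]
and \eqref{V} give $h^1(\omega_{\widetilde{F}})=1$. Hence $F$ is irreducible.
\end{proof}

We need the following special case of the theorem of Alexander and Hirschowitz \cite[Theorem 1.1]{AH}. For all sufficiently large $d$ and every general union $W\subseteq X$ of fat points of multiplicity at most $3$, the map $H^0(\OO_X(dH))\to H^0(\OO_W(dH))$ has maximal rank.

\begin{lm}\label{standard}
Let $d$ be sufficiently large and $3\delta<N_d$. Then $V_{d,\delta}$ has a component, which we call standard, whose general member $R$ has the following properties.
\begin{enumerate}
\item Its nodes form a general set $Z$ of $\delta$ points, and \eqref{V} holds.
\item We have $H^1(I_Z^2(dH))=0$, and $R$ is general in $|I_Z^2(dH)|$.
\item It meets any given reduced curve $B$ transversally, at smooth points of both curves.
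\end{enumerate}
\end{lm}

\begin{proof}
Let $Z$ be general. For large $d$ we have $\delta\leq h^0(dH+M)$, so \eqref{V} holds. By \cite{AH}, we have $H^1(I_Z^2(dH))=0$ and $h^0(I_Z^2(dH))\geq 2$. Replacing one double point $z$ by a triple point, we see that $H^0(I_Z^2(dH))\to\mm_z^2/\mm_z^3$ has rank at least $2$. Its image then contains a non-degenerate quadratic form. Thus a general section has nodes along $Z$. These pairs form an irreducible family of dimension $N_d-\delta$ consisting of unobstructed points, and Lemma \ref{nodal} gives (1) and (2).

The nodes, being general, avoid $B$, and the tangent space $H^0(I_Z(dH))/\langle R\rangle$ has no base points on $R\setminus Z$. Hence a general $R$ avoids $\mathrm{Sing}(B)$, and the incidence variety $\{(R,x)\mid x\in R\cap B\}$ is smooth over a dense open set of curves $R$. Generic smoothness gives (3).
\end{proof}

\subsection{Holomorphic forms}

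For $\Omega\in H^0(K)$, the form $\sum\mathrm{pr}_i^*\Omega$ on $X^\delta$ induces a holomorphic $2$-form on $X^{[\delta]}$, see \cite{Mumford} and \cite{Beauville}. Indeed, outside codimension $2$ the Hilbert scheme is the quotient of a blow-up of $X^\delta$ by the symmetric group, and invariant holomorphic forms descend. We denote the pullback of this form to $\II_{d,\delta}$ by $\sigma_\Omega$.

Let $n=N_d-\delta$. At an unobstructed point with $n$ even, a trivialization of $\wedge^nT$ turns
\[ P(\Omega)=\sigma_\Omega^{n/2} \]
into a homogeneous polynomial on $H^0(K)$. Up to a scalar, it is the Pfaffian of $\sigma_\Omega$.

\begin{defi}
We consider the following properties of an unobstructed point.
\begin{enumerate}
\item[(A)] No non-zero tangent vector lies in the kernel of all the forms $\sigma_\Omega$.
\item[(B)] The dimension $n$ is even and $P\neq 0$.
\item[(C)] Property (B) holds, and the map $[P]$ to the projective space of polynomials of degree $n/2$ is an immersion at this point.
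\end{enumerate}
\end{defi}

All three properties are open. Whenever we discuss (C), we assume that the canonical map $\varphi_K$ of $X$ is generically finite.

\begin{lm}\label{criterion}
Let $Y$ be a smooth projective model of the component of $\II_{d,\delta}$ through an unobstructed point. If the point satisfies \emph{(A)}, then $Y$ is not uniruled. If it satisfies \emph{(B)}, then $H^0(K_Y)\neq 0$. If it satisfies \emph{(C)}, then $Y$ is of general type.
\end{lm}

\begin{proof}
The map $Y\dashrightarrow X^{[\delta]}$ is defined outside codimension $2$, so the forms $\sigma_\Omega$ are holomorphic on $Y$. The forms $\sigma_\Omega^{n/2}$ are canonical, and $[P]$ is the map given by the linear system they span. This proves the last two claims.

If $Y$ is uniruled, a general point lies on a free rational curve $f\colon\mathbb{P}^1\to Y$ which is an immersion there. Contracting $\sigma_\Omega$ with $df$ gives a section of $f^*\Omega_Y^1\otimes\OO(-2)$, and this bundle has no non-zero sections. So (A) fails.
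\end{proof}

For $z\in X$, we write $\ell_z$ for the linear form $\Omega\mapsto\Omega(z)$, computed in a local frame of $K$. Thus $[\ell_z]=\varphi_K(z)$.

\section{Curves with two components}\label{two}

Fix an integer $t\in\{0,1,2,3\}$ with $3t<p_g$. Let $d_1<d_2$ be sufficiently large, with $6\mid d_1$ and $3\mid d_2$. By \eqref{RR}, the numbers
\[ \delta_1=\frac{N_{d_1}-p_g}{3},\qquad \delta_2=\frac{N_{d_2}-p_g}{3}+t \]
are integers. Set $d=d_1+d_2$ and $\delta=\delta_1+\delta_2+d_1d_2H^2-p_g$. Since $N_d=N_{d_1}+N_{d_2}+d_1d_2H^2-p_g$, we obtain
\begin{equation}\label{basecount}
N_d-\delta=(N_{d_1}-\delta_1)+(N_{d_2}-\delta_2),\qquad N_d+\delta\equiv t\pmod 4.
\end{equation}

\begin{prop}\label{base}
There are transversal curves $R_i$ in the standard components of $V_{d_i,\delta_i}$, with sets of nodes $Z_i$ satisfying \eqref{V} in degree $d_i$, and a set $U\subseteq R_1\cap R_2$ of $p_g$ points, such that
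\[ F=R_1R_2,\qquad Z=Z_1\cup Z_2\cup\bigl((R_1\cap R_2)\setminus U\bigr) \]
is an unobstructed point of $\II_{d,\delta}$ satisfying \emph{(A)}. If $t=0$, it can be chosen to satisfy \emph{(B)}, and also \emph{(C)} when $\varphi_K$ is generically finite.
\end{prop}

\begin{proof}
Choose $R_2$ and $Z_1$ general, and let $U$ consist of $p_g$ general points of $R_2$. The three spaces
\[ H^0(I_{Z_1}^2(d_1H)),\qquad H^0(K),\qquad W_2=H^0(I_{Z_2}^2(d_2H))/\langle R_2\rangle \]
have dimensions $p_g+1$, $p_g$ and $p_g-3t>0$, and they restrict injectively to the irreducible curve $R_2$. So there is a unique curve $R_1\in|I_{Z_1}^2(d_1H)|$ through $U$. Put $W_1=H^0(I_{Z_1}^2(d_1H))/\langle R_1\rangle$. Evaluation on $U$ is bijective on $H^0(K)$ and on $W_1$. It is injective on $W_2$, and no point of $U$ is a base point of $W_2$. As $U\subseteq R_1\cap R_2$, the map $U\mapsto R_1$ has finite fibres, and is thus dominant. Hence $R_1$ is general in its standard component, and it is transversal to $R_2$.

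Restriction to $R_1$ gives the exact sequences
\[ 0\to\OO_X\to I_{Z_1}(d_1H)\to\omega_{\widetilde{R}_1}(-K)\to 0, \]
\[ 0\to I_{Z_2}(d_2H)\to I_Z(dH)\to\omega_{\widetilde{R}_1}(-K+U)\to 0. \]
The first gives $h^0(\widetilde{R}_1,K)=p_g$, so all these sections come from $X$, and no non-zero one vanishes on $U$. The second then gives $H^1(I_Z(dH))=0$. Hence $(F,Z)$ is unobstructed. By \eqref{basecount}, its tangent vectors are the pairs $\xi=(\xi_1,\xi_2)$ with $\xi_i\in H^0(I_{Z_i}(d_iH))/\langle R_i\rangle$.

The sum of $\Omega$ over all points of $R_1\cap R_2$ is a holomorphic $2$-form on $|d_1H|\times|d_2H|$, so it vanishes. Writing $\Omega=\Omega_u\,dR_1\wedge dR_2$ at $u\in U$, we find
\begin{equation}\label{sigmabase}
\sigma_\Omega(\xi,\eta)=\sum_{z\in Z_1\cup Z_2}\Omega\bigl(v_z(\xi),v_z(\eta)\bigr)-\sum_{u\in U}\Omega_u\cdot(\xi_1\eta_2-\xi_2\eta_1)(u),
\end{equation}
where $v_z$ denotes the velocity of the node $z$. By Lemma \ref{standard}, the map $(v_z)\colon T\to\bigoplus_{z\in Z_1\cup Z_2}T_zX$ is surjective, with kernel $W_1\oplus W_2$.

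Let $\xi$ lie in the kernel of every $\sigma_\Omega$. The numbers $\Omega_u$ can be prescribed arbitrarily. Pairing $\xi$ with $W_2$ and with $W_1$ therefore gives $\xi_1(u)=\xi_2(u)=0$ for all $u\in U$. Now \eqref{sigmabase} forces $v_z(\xi)=0$ for all $z$. So $\xi_i\in W_i$, and $\xi=0$. This proves (A).

Let $t=0$ and $\Sigma=Z_1\cup Z_2\cup U$. Then $\dim T=2|\Sigma|$, and a tangent vector which moves no point of $\Sigma$ is zero. Hence the points of $\Sigma$ give local coordinates on $\II_{d,\delta}$, and \eqref{sigmabase} shows that $[P]=[\prod_{z\in\Sigma}\ell_z]$ on a neighbourhood of $(F,Z)$. After a small deformation, $\Sigma$ is general, and (B) holds. If $\varphi_K$ is generically finite, the forms $\ell_z$ are pairwise non-proportional and $\varphi_K$ is an immersion at each $z\in\Sigma$. This gives (C).
\end{proof}

\section{Adding a double curve}\label{double}

Fix $e_0$ such that, for all $e\geq e_0$, Lemma \ref{standard} holds in degree $e$ and
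\begin{equation}\label{e0}
e\,(K+H)\cdot H<\tfrac38e^2H^2<N_e<\tfrac34e^2H^2.
\end{equation}
Let $(F',Z')$ be an unobstructed point of $\II_{d',\delta'}$, where $F'$ is a reduced curve and $Z'$ is a set of nodes of $F'$. Put $n'=N_{d'}-\delta'$. We choose integers $e$ and $\nu$ with
\begin{equation}\label{allowed}
e_0\leq e\leq 2d'-K\cdot H,\qquad 0\leq\nu\leq\tfrac18e^2H^2.
\end{equation}

Let $G$ be general in the standard component of $V_{e,\nu}$. It is transversal to $F'$. We denote by $\widetilde{G}$ its normalization, by $\gamma$ the genus of $\widetilde{G}$, and by $D$ the preimage of its nodes. On $\widetilde{G}$ we set
\[ \NN=\OO_{\widetilde{G}}(G-D)\cong\omega_{\widetilde{G}}(-K),\qquad k=\deg\NN=e^2H^2-2\nu. \]
We have $\gamma-1=\frac12(G^2+K\cdot G)-\nu$. So \eqref{e0} and \eqref{allowed} give
\begin{equation}\label{ineq}
(K+H)\cdot G<\gamma-1\leq G\cdot F',\qquad N_e<k.
\end{equation}

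Choose any partition $G\cap F'=J\sqcup E$ with $|E|=\gamma-1$, and put $j=|J|$. By \eqref{ineq}, the bundles $\NN(E)$ and $\NN^2(E)$ have degree greater than $2\gamma-2$, so they have $k$ and $2k$ sections respectively. Let $S$ consist of $k$ general points of $G$. In characteristic zero, a general double point of an irreducible curve imposes two conditions on any space of sections of dimension at least $2$. Hence
\begin{equation}\label{theta}
H^0(\NN(E-S))=0,\qquad H^0(\NN^2(E-2S))=0.
\end{equation}

We set $d=d'+2e$ and define
\[ F=G^2F',\qquad Z=Z'\sqcup Z_J\sqcup Z_G\sqcup S. \]
Here $Z_J$ has ideal $(F',G^2)$ at each point of $J$, and $Z_G$ has ideal $(x^2,y^2)$ at each node $xy=0$ of $G$. Then $F\in H^0(I_Z^2(dH))$, and $h_F$ is bijective along $Z'$, $Z_J$ and $Z_G$. At $z\in S$, its kernel is $T_zG$ and its image is spanned by $G$.

Let $\delta$ be the length of $Z$. Using \eqref{RR}, we get
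\begin{equation}\label{increments}
\delta-\delta'=k+2j+4\nu,\qquad N_d-N_{d'}=3k+2j+4\nu.
\end{equation}
In particular
\begin{equation}\label{invariants}
N_d-\delta=n'+2k,\qquad N_d+\delta\equiv N_{d'}+\delta'\pmod 4.
\end{equation}

\subsection{The tangent space and the Pfaffian}

\begin{prop}\label{step}
The point $(F,Z)$ is unobstructed. If $(F',Z')$ satisfies \emph{(A)}, \emph{(B)} or \emph{(C)}, then $(F,Z)$ satisfies the same property.
\end{prop}

\begin{proof}
Let $(\Phi,v)\in T$. By \eqref{tangent}, the pullback of $\Phi$ to $\widetilde{G}$ vanishes on $J+2D+2S$. It is thus a section of $\NN^2(E-2S)$, which is zero by \eqref{theta}. So $\Phi=G\Phi_1$. Since $\Phi\in I_Z$, the section $\Phi_1$ vanishes on $Z'$, on $J$ and at the nodes of $G$. It therefore restricts to a section of $\NN(E)$.

For $z\in S$, let $\beta_z(\Phi,v)=v(G)(z)$. This measures the velocity of $z$ normal to $G$. By \eqref{tangent},
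\begin{equation}\label{beta}
\Phi_1(z)=2F'(z)\,\beta_z(\Phi,v).
\end{equation}
If all $\beta_z$ vanish on $(\Phi,v)$, then \eqref{theta} gives $\Phi=G^2\Phi'$ with $\Phi'\in H^0(I_{Z'}(d'H))$. Hence
\[ \bigcap_{z\in S}\ker\beta_z=T_0\oplus T'. \]
Here $T_0=\bigoplus_{z\in S}T_zG$ consists of the vectors which slide $S$ along $G$ and move nothing else. The space $T'$ is the tangent space to $\II_{d',\delta'}$, embedded by deforming $(F',Z')$ while keeping $G$ and $S$ fixed. It follows that $\dim T\leq n'+2k$. By \eqref{invariants}, equality holds. So $(F,Z)$ is unobstructed and the $\beta_z$ are linearly independent.

Let $\xi_z$ be a suitably scaled generator of $T_zG\subseteq T_0$. As it moves only the point $z$, we have
\begin{equation}\label{row}
\sigma_\Omega(\xi_z,\,\cdot\,)=\ell_z(\Omega)\,\beta_z.
\end{equation}

We claim that $\sigma_\Omega$ restricts on $T'$ to the form $\sigma'_\Omega$ of $\II_{d',\delta'}$. The vectors of $T'$ do not move $S$ or $Z_G$. At a point of $J$, take $x=F'$ and $y=G$ as coordinates. Then $Z_J$ moves within the family of ideals $(x-a-by,\,y^2)$ with parameters $a,b$. This is the limit, as $s\to0$, of the families $(x-a-by,\,y^2-s^2)$. For fixed $s\neq0$, each of the two points moves on a fixed curve, so the $2$-form vanishes on the family. By continuity it vanishes for $s=0$, which proves the claim.

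Assume that $(F',Z')$ satisfies (A), and let $\eta$ lie in the kernel of every $\sigma_\Omega$. Since $\ell_z\neq0$ for $z\in S$, formula \eqref{row} gives $\eta\in T_0\oplus T'$. Pairing with $T'$ shows that $\eta\in T_0$. The independence of the $\beta_z$ then gives $\eta=0$.

Assume that $n'$ is even, and let $P'$ be the polynomial attached to $(F',Z')$. Expanding the Pfaffian along the rows \eqref{row}, we obtain, up to a non-zero scalar,
\begin{equation}\label{factor}
P=P'\cdot\prod_{z\in S}\ell_z.
\end{equation}
This proves the statement about (B).

Finally, assume that $(F',Z')$ satisfies (C). Since $G$ and $S$ are general, $\varphi_K$ is an immersion at each $z\in S$, and the forms $\ell_z$ are pairwise non-proportional and do not divide $P'$. Let $\eta=(G\Phi_1,v)$ be a tangent vector killed by the differential of $[P]$. We view it as a point $(F_\epsilon,Z_\epsilon)$ over $\mathbb{C}[\epsilon]/(\epsilon^2)$.

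Near $z\in S$, the function $F'$ is a unit, and the curve remains double to first order:
\[ F_\epsilon=F'\,G_\epsilon^2,\qquad G_\epsilon=G+\epsilon\,\frac{\Phi_1}{2F'}. \]
By \eqref{beta}, the deformed point $z_\epsilon$ lies on $G_\epsilon$. The direction tangent to $G_\epsilon$ is therefore in the kernel of the Hessian of $F_\epsilon$ at $z_\epsilon$. As $(F,Z)$ is unobstructed, the description \eqref{tangent} of the tangent bundle remains valid over $\mathbb{C}[\epsilon]/(\epsilon^2)$. So $\xi_z$ extends to a vector $\xi_{z,\epsilon}$ which moves only $z_\epsilon$.

Complete these vectors to a basis. They are pairwise orthogonal for every $\sigma_\Omega$, and the row of $\xi_{z,\epsilon}$ in the matrix of $\sigma_\Omega$ is $\ell_{z_\epsilon}(\Omega)$ times a row independent of $\Omega$. Consequently
\[ P_\epsilon=Q_\epsilon\cdot\prod_{z\in S}\ell_{z_\epsilon} \]
for some polynomial $Q_\epsilon$, and $Q_0$ is a non-zero multiple of $P'$ by \eqref{factor}. Write $\ell_{z_\epsilon}=\ell_z+\epsilon\dot{\ell}_z$. By assumption, the coefficient of $\epsilon$ in $P_\epsilon$ is a multiple of $P$. Reducing modulo $\ell_z$, we see that $\ell_z$ divides $\dot{\ell}_z\,P'\prod_{w\neq z}\ell_w$, and hence divides $\dot{\ell}_z$. Since $\varphi_K$ is an immersion at $z$, the velocity of $z$ is zero.

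This holds for all $z\in S$, so $\eta\in T'$. Formula \eqref{factor} stays valid when $(F',Z')$ is deformed with $G$ and $S$ fixed, because \eqref{theta} is an open condition. Hence $\eta$ is killed by the differential of $[P']$, and $\eta=0$.
\end{proof}

\subsection{Deforming to a nodal curve}

We first check that the vanishing \eqref{V} propagates. We allow $E$ to be smaller than above, as this will be needed in Section \ref{kodaira}.

\begin{lm}\label{horace}
Let $B\in|bH|$ be a reduced curve transversal to $G$, and let $Y\subseteq X\setminus G$ be a finite set satisfying \eqref{V} in degree $b$. Let $G\cap B=J\sqcup E$ with $|E|>(K+H)\cdot G$. Let $S$ be a set of $k$ smooth points of $G\setminus B$, and define $Z_J$ by the ideal $(B,G^2)$ along $J$. Then $W=Y\sqcup Z_J\sqcup Z_G\sqcup S$ satisfies \eqref{V} in degree $b+2e$.
\end{lm}

\begin{proof}
The residual scheme of $W$ with respect to $G$ is the reduced set $Y\cup J\cup\mathrm{Sing}(G)$, and the residual scheme of this set is $Y$. So $I_W((b+2e)H+M)$ has a filtration with quotients
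\[ \NN^2(E-S+M),\qquad \NN(E+M),\qquad I_Y(bH+M). \]
The first two are line bundles on $\widetilde{G}$ of degree $2\gamma-2+|E|-(K-M)\cdot G>2\gamma-2$. Hence all three have vanishing $H^1$.
\end{proof}

\begin{prop}\label{smoothing}
If the scheme $Z$ of Proposition \ref{step} satisfies \eqref{V}, then the component $\mathcal{J}$ of $\II_{d,\delta}$ through $(F,Z)$ satisfies the hypotheses of Lemma \ref{nodal}.
\end{prop}

\begin{proof}
We work in a small analytic neighbourhood of $(F,Z)$ in $\mathcal{J}$. A point $(F_t,Z_t)$ of it has a part $Z'_t$ near $Z'$ and a part $S_t$ near $S$. The Hessian is bijective away from $S_t$. So, for fixed $F_t$, there are only finitely many possibilities for $Z_t\setminus S_t$.

We first show that the general $F_t$ is reduced. Consider a sequence of curves $A_i^2B_i$ converging to $F$, with $A_i$ non-zero effective divisors. Their degrees are bounded, so after passing to a subsequence, $A_i$ converges to a non-zero divisor $A$ with $2A\leq 2G+F'$. Since $G$ is irreducible and $F'$ is reduced, $A=G$. Since $q(X)=0$, we have $A_i\in|eH|$ for large $i$. Thus every non-reduced $F_t$ close to $F$ has the form $G_t^2F_t'$, with $G_t\in|eH|$ close to $G$ and $F'_t$ close to $F'$. In this case $(F'_t,Z'_t)\in\II_{d',\delta'}$ and $S_t\subseteq G_t$. By \eqref{ineq}, such points depend on at most
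\[ N_e+n'+k<n'+2k=\dim\mathcal{J} \]
parameters.

So the general $F_t$ is reduced, and $S_t$ lies in its finite singular set. The projection $\mathcal{J}\to|dH|$ is therefore generically finite, hence generically an immersion. By \eqref{tangent}, the kernel of its differential is the kernel of the Hessian. So the Hessian is bijective at the general point. Condition \eqref{V} holds there by semicontinuity.
\end{proof}

\section{The Kodaira dimension of Severi varieties}\label{kodaira}

It remains to show that the two constructions reach all the required values of $\delta$. Fix $t$ as in Section \ref{two}, together with one of the properties (A), (B), (C) that Proposition \ref{base} provides for this $t$.

We say that $(d,n)$ is \emph{realized} if $\delta=N_d-n$ satisfies $N_d+\delta\equiv t\pmod 4$, and there is a curve $F\in V_{d,\delta}$ whose set of nodes $Z$ satisfies \eqref{V}, such that $(F,Z)$ has the chosen property. Propositions \ref{step} and \ref{smoothing}, together with Lemmas \ref{nodal} and \ref{horace}, give the following rule for all $e,\nu$ as in \eqref{allowed}:
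\begin{equation}\label{rule}
(d',n')\text{ realized}\quad\Longrightarrow\quad(d'+2e,\ n'+2e^2H^2-4\nu)\text{ realized}.
\end{equation}

\begin{lm}\label{start}
There is an integer $D_1$ such that, for every $d\geq D_1$, some pair $(d,n)$ is realized.
\end{lm}

\begin{proof}
Fix $d_1$ as in Section \ref{two}. Choose $e_1\geq e_0$ such that
\[ \tfrac12e^2H^2-ed_1H^2>e\,(K+H)\cdot H\quad\text{for all } e\geq e_1. \]
For large $d$, pick $e\in\{e_1,e_1+1,e_1+2\}$ such that $d_2=d-2e-d_1$ is divisible by $3$. Let $(F',Z')$, with $F'=R_1R_2$, be the point given by Proposition \ref{base}.

We apply the construction of Section \ref{double} with $\nu=0$ and $E=(G\cap R_1)\sqcup E_2$, where $E_2\subseteq G\cap R_2$. Then $J\subseteq R_2$ and $|E_2|>(K+H)\cdot G$. The residual scheme of $Z$ with respect to $R_1$ is $W=Z_2\sqcup Z_J\sqcup S$, and we have an exact sequence
\[ 0\to I_W((d_2+2e)H+M)\to I_Z(dH+M)\to\omega_{\widetilde{R}_1}(2G+M-K+U)\to0. \]
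The first term has vanishing $H^1$ by Lemma \ref{horace}, applied to $B=R_2$. The same holds for the last term, since $(2G+M-K)\cdot H>0$ by \eqref{e0}. So $Z$ satisfies \eqref{V}. We conclude by Propositions \ref{step} and \ref{smoothing}, the congruence coming from \eqref{basecount} and \eqref{invariants}.
\end{proof}

\begin{prop}\label{numerics}
There is a constant $c$ such that $(d,N_d-\delta)$ is realized whenever $d\geq c$, the inequalities \eqref{range} hold and $N_d+\delta\equiv t\pmod4$.
\end{prop}

\begin{proof}
All implied constants depend only on $X$ and $H$. We first get close to $\delta=N_d/3$. Put
\[ e(d)=\left\lfloor\frac{2d-K\cdot H}{5}\right\rfloor,\qquad d'=d-2e(d). \]
Then $K\cdot H\leq 2d'-e(d)\leq K\cdot H+4$. Fix $D_2$ such that $e(d)\geq e_0$ and $D_1\leq d'\leq d/2$ for all $d\geq D_2$. For $D_1\leq d<D_2$, choose a realized pair $(d,n(d))$ by Lemma \ref{start}. For $d\geq D_2$, define recursively $n(d)=n(d')+2e(d)^2H^2$. By \eqref{rule}, for $d\geq D_2$,
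\begin{equation}\label{window}
(d,\,n(d)-4\nu)\ \text{ is realized for } 0\leq\nu\leq\tfrac18e(d)^2H^2.
\end{equation}

By \eqref{increments}, a step with $\nu=0$ increases $3\delta-N_d=2N_d-3n$ by $4j$. For $e=e(d)$ we have
\[ j=\tfrac{e}{2}\bigl((2d'-e)H^2-K\cdot H\bigr)=O(d). \]
The degrees in the recursion decrease geometrically, so summing gives
\begin{equation}\label{top}
n(d)=\tfrac23N_d+O(d).
\end{equation}

Now fix a large $d$ and put $b_i=d-2ie_0$ and $n_i=n(b_i)+2ie_0^2H^2$, as long as $b_i\geq D_2$. Starting from \eqref{window} in degree $b_i$, we apply \eqref{rule} $i$ times with $e=e_0$ and no nodes on $G$. This shows that $(d,n_i-4\nu)$ is realized for $0\leq\nu\leq\frac18e(b_i)^2H^2$. In particular, all $n_i$ are congruent to $2N_d-t$ modulo $4$.

By \eqref{top}, we have $n_i-n_{i+1}=O(b_i)$. So there is a constant $D_3\geq D_2+2e_0$ such that
\[ n_i-n_{i+1}\leq\tfrac12e(b_i)^2H^2\quad\text{whenever } b_i\geq D_3. \]
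Let $m$ be the first index with $b_m<D_3$. Then $n_m=O(d)$, while $n_0=\frac23N_d+O(d)$. For $c$ large enough, \eqref{range} therefore implies that $n=N_d-\delta$ satisfies $n_m<n\leq n_0$. Choose $i<m$ with $n_{i+1}<n\leq n_i$. Since $n\equiv 2N_d-t\pmod 4$, we can write $n=n_i-4\nu$ with $0\leq\nu\leq\frac18e(b_i)^2H^2$. Hence $(d,n)$ is realized.
\end{proof}

\textbf{Proof of Theorem \ref{main}:} Apply Proposition \ref{numerics} with $t=0$ and property (B), or property (C) if $\varphi_K$ is generically finite. We obtain a point of $\II_{d,\delta}$ with this property. By Lemma \ref{nodal}, its component is birational to a regular component of $V_{d,\delta}$. Lemma \ref{criterion} completes the proof. \hfill$\square$

\medskip

\textbf{Proof of Theorem \ref{nonuniruled}:} Since $p_g\geq10$, all four values $t=0,1,2,3$ are allowed. Proposition \ref{numerics} with property (A) then covers every $\delta$ in the range \eqref{range}, and we conclude by Lemmas \ref{nodal} and \ref{criterion}. \hfill$\square$

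\section{Pencils on covers of the surface}\label{last}

Let $V$ be one of the components constructed above. It is not uniruled, so a very general point $C\in V$ lies on no rational curve of its closure $\overline{V}\subseteq|dH|$. Such a point also lies on no other component of $V_{d,\delta}$.

Let $f\colon Y\to X$ be as in Corollary \ref{pencils}, and suppose that $\widetilde{C}$ moves in a pencil $\{C_s\}_{s\in\mathbb{P}^1}$ on $Y$. The divisors $f_*C_s$ belong to $|dH|$, and they are not all equal because $f$ is surjective. For $C_s$ close to $\widetilde{C}$, the curve $C_s$ is smooth, and $f|_{C_s}$ is an immersion whose image has exactly $\delta$ nodes and no other singularities. So the divisors $f_*C_s$ trace a rational curve in $\overline{V}$ through $C$. This contradiction proves Corollary \ref{pencils}.

\begin{thebibliography}{Mum68}

\bibitem[AA03]{AA}
D.~Arapura and S.~Archava.
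\newblock Kodaira dimension of symmetric powers.
\newblock {\em Proceedings of the American Mathematical Society}, \textbf{131}:1369--1372, 2003.

\bibitem[AC81]{AC}
E.~Arbarello and M.~Cornalba.
\newblock Footnotes to a paper of Beniamino Segre.
\newblock {\em Mathematische Annalen}, \textbf{256}:341--362, 1981.

\bibitem[AH00]{AH}
J.~Alexander and A.~Hirschowitz.
\newblock An asymptotic vanishing theorem for generic unions of multiple points.
\newblock {\em Inventiones mathematicae}, \textbf{140}:303--325, 2000.

\bibitem[Bea83]{Beauville}
A.~Beauville.
\newblock Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle.
\newblock {\em Journal of Differential Geometry}, \textbf{18}:755--782, 1983.

\bibitem[CC99]{CC}
L.~Chiantini and C.~Ciliberto.
\newblock On the Severi varieties of surfaces in $\mathbb{P}^3$.
\newblock {\em Journal of Algebraic Geometry}, \textbf{8}:67--83, 1999.

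\bibitem[CS97]{CS}
L.~Chiantini and E.~Sernesi.
\newblock Nodal curves on surfaces of general type.
\newblock {\em Mathematische Annalen}, \textbf{307}:41--56, 1997.

\bibitem[DH88]{DH}
S.~Diaz and J.~Harris.
\newblock Geometry of the Severi variety.
\newblock {\em Transactions of the American Mathematical Society}, \textbf{309}:1--34, 1988.

\bibitem[dJS04]{dJS}
A.~J. de~Jong and J.~Starr.
\newblock Cubic fourfolds and spaces of rational curves.
\newblock {\em Illinois Journal of Mathematics}, \textbf{48}:415--450, 2004.

\bibitem[Far26]{Farkas}
G.~Farkas.
\newblock The covering genus of the moduli space of curves.
\newblock {\em Preprint, arXiv:2612.11623}, 2026.

\bibitem[Har86]{Harris}
J.~Harris.
\newblock On the Severi problem.
\newblock {\em Inventiones mathematicae}, \textbf{84}:445--461, 1986.

\bibitem[Hir85]{Hirschowitz}
A.~Hirschowitz.
\newblock La m\'ethode d'Horace pour l'interpolation \`a plusieurs variables.
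\newblock {\em Manuscripta Mathematica}, \textbf{50}:337--388, 1985.

\bibitem[HM82]{HM}
J.~Harris and D.~Mumford.
\newblock On the Kodaira dimension of the moduli space of curves.
\newblock {\em Inventiones mathematicae}, \textbf{67}:23--88, 1982.

\bibitem[Mum68]{Mumford}
D.~Mumford.
\newblock Rational equivalence of $0$-cycles on surfaces.
\newblock {\em Journal of Mathematics of Kyoto University}, \textbf{9}:195--204, 1968.

\bibitem[Ver11]{Verra}
A.~Verra.
\newblock Rational parametrizations of moduli spaces of curves.
\newblock {\em arXiv:1112.6095}, 2011.

\end{thebibliography}
\end{document}
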